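# Inclusion of automata on linear orderings: decidable over the reals, consistently undecidable in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that inclusion of Bruyère–Carton automata is decidable for words indexed by the real line, by short orders, by scattered orders, or by ordinals, with no bound on cardinality. We also decide the ∀∃ fragment of the unrestricted monadic theory of each of these classes. Over all linear orders the situation is different: it is consistent with ZFC that even universality is undecidable. Both results rest on Cristau's translation of temporal formulas into unambiguous transducers.

## 1. Introduction

Automata on linear orderings [5, 2] read words indexed by arbitrary linear orders. They are not closed under complementation [1], so inclusion does not reduce to emptiness in the usual way.

**Previous results.**

- Inclusion is decidable over countable scattered orders (Rispal and Carton [14]; Bruyère, Carton and Sénizergues [6]) and over all countable orders (Bedon, Bès, Carton and Rispal [1]). The last proof uses the decidability of the full monadic theory of the class.
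- That method fails over $\mathbb R$, whose monadic theory is undecidable [16, 12]. Over $\mathbb R$, emptiness of automata is decidable (Boigelot, Fontaine and Vergain [3]), and so is the universal monadic theory (Burgess and Gurevich [7]).
- Manthe [13] decided the monadic theory of $\mathbb R$ with quantifiers restricted to Borel sets. That theory differs from the unrestricted one already at one alternation, as the sentence "there is a Bernstein set" shows.
- The full monadic theory of $\omega_2$ depends on set theory (Gurevich, Magidor and Shelah [11]). Braipson and Clara [4] study equivalence of automata on uncountable scattered words; see Remark 3.4.

To my knowledge, inclusion was open over $\mathbb R$ and over all linear orders.

An order is *short* if it embeds neither $\omega_1$ nor its reverse, and *scattered* if it does not embed $\mathbb Q$. A *∀∃ sentence* has the form $\forall\bar X\,\exists\bar Y\,\psi$, where $\psi$ is any first-order formula and $\bar X,\bar Y$ range over arbitrary sets.

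**Theorem A (ZFC).** Inclusion of automata and validity of ∀∃ sentences are decidable over each of the following: the real line, all short orders, all scattered orders, all ordinals.

**Theorem B.** There is a computable sequence of automata $(\mathcal A_n)$ with the following property. Assume GCH and let $Z\subseteq\mathbb N$. In some cardinal-preserving forcing extension with no new reals, $\mathcal A_n$ accepts all words over all linear orders if and only if $n\notin Z$.

Hence, if ZFC is consistent, it does not prove that inclusion over all linear orders is decidable, and each statement "$\mathcal A_n$ is universal" is independent of it. No large cardinals are needed. I do not determine whether undecidability is provable in ZFC alone.

**Method.** Cristau [8] builds an unambiguous transducer for each temporal connective and composes these transducers. Negation then acts on outputs and requires no complementation. This eliminates the first-order part of a sentence over every linear order, and turns ∀∃ validity into universality. We use this reduction for both theorems.

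## 2. From logic to automata

An automaton has a finite state set $Q$, initial and final states, letter transitions, and limit transitions $P\to q$ and $q\to P$, where $P\subseteq Q$. A word is a map from a linear order $J$ to a finite alphabet. The cuts of $J$ form a complete order $\hat J$.

A *path* is a map $\rho:\hat J\to Q$ such that:

- consecutive cuts follow a transition on the letter between them;
- if a cut $c$ is not first and has no predecessor, then $P\to\rho(c)$, where $P$ is the set of states occurring arbitrarily close to the left of $c$;
- the mirror condition holds on the right.

A path is accepting if it starts in an initial state and ends in a final state. The empty word can be tested or added separately, so we ignore it in decision problems. Limit ordinals are nonzero throughout.

**Proposition 2.1.** From a sentence $\exists\bar Y\,\psi$ on words, with $\psi$ first-order, one can compute an automaton accepting exactly its models over all linear orders.

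*Proof.* By Stavi's theorem [10], every first-order formula with one free variable is equivalent, over all labelled linear orders, to a temporal formula using Until, Since and the Stavi connectives. Such a formula can be found by proof search. Apply this to $\psi$ with a dummy free variable, treating $\bar Y$ as part of the alphabet.

Cristau's theorem [8] computes a letter-to-letter transducer that has exactly one accepting path on each word and outputs the truth value of the formula at each position. Delete the transitions that output "false", and erase the outputs and the $\bar Y$-components of the letters. ∎

Thus ∀∃ validity over any class reduces to universality over that class. Let $\mathsf E$ be the class of orders embeddable in $\mathbb R$. Let $\mathsf{Sh}$ and $\mathsf{Sc}$ be the classes of short and scattered orders.

**Lemma 2.2.** Theorem A follows from the decidability of universality over $\mathsf E$, $\mathsf{Sh}$ and $\mathsf{Sc}$.

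*Proof.* Failure of Dedekind completeness and failure of well-foundedness are existential monadic properties. Up to isomorphism, $\mathbb R$ is the only complete dense order without endpoints in $\mathsf E$. Adding existential disjuncts therefore reduces ∀∃ validity over $\mathbb R$ to validity over $\mathsf E$, and validity over ordinals to validity over $\mathsf{Sc}$.

It remains to express inclusion by a ∀∃ sentence. Over $\mathbb R$, a path is given by two end states and by the states just before and after each position. Its correctness is first-order, which suffices.

For the other classes, pass to $J\cup\hat J$ with the cuts marked. This order is short, scattered or well-ordered exactly when $J$ is. The marked orders of this form are characterized by completeness and three first-order conditions:

- both endpoints exist and are marked;
- each unmarked point has a marked predecessor and a marked successor;
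- an unmarked point lies between any two marked points.

Paths are now first-order checkable labellings of the marked points. Inclusion says that, for every such marking, word and accepting path of the first automaton, either the order is incomplete or the second automaton has an accepting path. ∎

## 3. The decision procedure

Fix an automaton and a class $\mathcal C\in\{\mathsf E,\mathsf{Sh},\mathsf{Sc}\}$. The *triple* of a path is $(p,P,q)$, where $p,q$ are its end states and $P$, its *content*, is the set of all its states. The *type* $\tau(w)$ is the set of triples of paths on $w$.

Sets of triples $(p,P,q)$ with $p,q\in P$ form a finite monoid $T$, under the product induced by $(p,P,q)(q,P',r)=(p,P\cup P',r)$. We have $\tau(uv)=\tau(u)\tau(v)$, and the empty word has type $1$. For cuts $b\le c$, write $\tau[b,c]$ for the type of the factor between them, and $\rho[b,c]$ for the triple of $\rho$ on that factor.

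We shall compute
$$R_{\mathcal C}=\{t\in T: t\supseteq\tau(w)\text{ for some nonempty word }w\text{ indexed in }\mathcal C\}.$$
The automaton is universal over $\mathcal C$ exactly when every $t\in R_{\mathcal C}$ contains a triple from an initial to a final state. Since we need only upper bounds on types, we can work with words that admit as few paths as possible. Bernstein sets and stationary sets provide such words.

### 3.1 Limits

For $e\in T$ and $S\subseteq T$, let $\Lambda(e,S)$ consist of the triples $(q,P\cup\{r\},r)$ such that:

- $(q,P,q)\in e$ and $P\to r$;
- every $s\in S$ contains a triple $(p,P',q)$ with $P\to p$ and $P'\subseteq P$.

**Lemma 3.1.** Let $(c_\alpha)_{\alpha\le\theta}$ be a continuous strictly increasing sequence of cuts, with $\theta$ a limit ordinal.

(a) Suppose that, for $\alpha<\theta$, the type $\tau[c_\alpha,c_{\alpha+1}]$ equals $e$ when $\alpha$ is not a limit and belongs to $S$ when $\alpha$ is a limit. Then $\Lambda(e,S)\subseteq\tau[c_0,c_\theta]$.

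(b) Let $\rho$ be a path with $\rho[c_\alpha,c_\beta]\in e$ for all non-limit $\alpha<\beta<\theta$. Suppose $S=\emptyset$ or $\operatorname{cf}\theta>\omega$. Suppose also that, for each $s\in S$, stationarily many $\gamma$ satisfy $\rho[c_\gamma,c_\beta]\in s$ for all successors $\beta>\gamma$. Then $\rho[c_\alpha,c_\theta]\in\Lambda(e,S)$ for some successor $\alpha$.

*Proof.* (a) Use the loop $(q,P,q)$ on the non-limit factors and the triples $(p,P',q)$ on the limit factors. Put $r$ at $c_\theta$. The left limit set at every limit index is $P$, so this is a path.

(b) Let $P$ be the left limit set at $c_\theta$, and work on a final segment below $c_\theta$ using only states of $P$. Some state $q$ occurs at cofinally many successor indices. Let $\alpha$ be one of them. A sufficiently late second one shows that $(q,P,q)\in e$.

If $\operatorname{cf}\theta>\omega$, the limit indices with left limit set $P$ contain a club. For $s\in S$, choose $\gamma$ in this club and in the stationary set for $s$. The path from $c_\gamma$ to a later successor index with state $q$ gives the required triple of $s$. ∎

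### 3.2 Tilings

A *tiling* of an interval of a complete dense order is a partition into at least two closed intervals, called *blocks*. Singleton blocks are allowed. The blocks themselves form a complete dense order.

Suppose the points are coloured by a map $\chi$ into a finite set $K$. The *kind* of a block $\{x\}$ is $\chi(x)$. The kind of a block $[x,y]$ with $x<y$ is the pair $(\chi(x),\chi(y))$. Every kind has an evident left and right colour.

Given a nonempty $K_0\subseteq K$, call a set $H$ of kinds *admissible* if either $H=K$, or $H$ includes $K_0$ and contains a pair.

**Lemma 3.2.** Let $L$ be complete and dense, without endpoints. Suppose every colour is dense, and only countably many points have colour outside $K_0$. For every admissible $H$, there is a tiling of $L$ with kinds in $H$ such that every kind of $H$ occurs between any two blocks.

*Proof.* If $H=K$, use singletons. Otherwise proceed by transfinite recursion. At each step choose a nonempty open interval $O$ avoiding all earlier blocks, and place in it disjoint blocks, one of each kind in $H$.

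Enumerate the points with colour outside $K_0$. At step $n<\omega$, cover the $n$th point by a block of pair kind, unless it is already covered. This is possible because only finitely many blocks have been placed. Continue until no $O$ is available. The remaining points have colours in $K_0$; make them singleton blocks.

Let $U$ be the open interval between two blocks $B<B'$. The placed blocks inside $U$ form an infinite dense order. Suppose no step has $O\subseteq U$. Then each step that places a block in $U$ has $\max B\in O$ or $\min B'\in O$. Steps of the first sort place their blocks in $U$ successively further left, and steps of the second sort successively further right. So an infinite dense order is the union of a reverse well-ordered set and a well-ordered set, which is impossible. Hence some step has $O\subseteq U$, and it supplies every kind. ∎

### 3.3 The rules

Let $R$ be the least upward-closed subset of $T$ that contains the types of letters and is closed under products and the following rules.

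**Ordinal rule** (together with its mirror image). Let $e,s_1,\dots,s_n\in R$, with the $s_i$ distinct. Require $n=0$ unless $\mathcal C=\mathsf{Sc}$. Put $S_i=\{s_1,\dots,s_i\}$. If
$$ee\subseteq e,\qquad s_ie\subseteq s_i,\qquad e\,\Lambda(e,S_{i-1})\,s_i\subseteq e\qquad(1\le i\le n),$$
then $e\,\Lambda(e,S_n)\in R$.

**Dense rule** (omitted if $\mathcal C=\mathsf{Sc}$). Take a set $K$ with $|K|\le2|T|^3$, a nonempty $K_0\subseteq K$, and maps $a:K\to T$ and $f:K^2\to T$. Require $K_0=K$ if $\mathcal C=\mathsf{Sh}$.

Let $R_k$ be the set of types of letters if $\mathcal C=\mathsf E$ and $k\in K_0$, and let $R_k=R$ otherwise. For kinds, put $t(k)=a(k)$ and $t(k,l)=a(k)f(k,l)a(l)$. A *$P$-piece* is a triple $(p,P',q)$ with $P'\subseteq P$, $P\to p$ and $q\to P$.

All values of $f$ belong to $R$ if the following conditions hold.

- **(D0)** $a(k)\in R_k\cup\{1\}$ for every $k$, and $a(k)\in R_k$ for some $k$.
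- **(D1)** $f(k,l)a(l)f(l,m)\subseteq f(k,m)$ for all $k,l,m$.
- **(D2)** $\Lambda(f(k,k)a(k),\emptyset)\subseteq f(k,m)$ for all $k,m$, and the mirror condition holds.
- **(D3)** Let $H$ be admissible and $P\subseteq Q$. Suppose each $t(h)$, $h\in H$, contains a $P$-piece, and the contents of all $P$-pieces in these types cover $P$. Let $k$ be a right colour and $m$ a left colour of kinds in $H$. Then $(q,P,p)\in f(k,m)$ for all $p,q\in P$ with $q\to P$ and $P\to p$.

There are finitely many rule instances up to renaming, so $R$ is computable. The next proposition therefore proves Theorem A. Its condensation arguments follow Shelah [16].

**Proposition 3.3.** $R=R_{\mathcal C}$.

*Proof that $R\subseteq R_{\mathcal C}$.* We show that $R_{\mathcal C}$ is closed under the rules. Letters and products are immediate.

*Ordinal rule.* Form $\prod_{\alpha<\omega_n}w_\alpha$ from nonempty words indexed in $\mathcal C$. Choose $\tau(w_\alpha)\subseteq e$ for non-limit $\alpha$, and $\tau(w_\alpha)\subseteq s_i$ when $\operatorname{cf}\alpha=\omega_{i-1}$. The product is indexed in $\mathcal C$. Let $c_\alpha$ be the cut after the first $\alpha$ factors.

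We claim, by induction on $\beta$, that for non-limit $\alpha<\beta$:

- $\tau[c_\alpha,c_\beta]\subseteq e$ if $\beta$ is a successor;
- $\tau[c_\alpha,c_\beta]\subseteq e\Lambda(e,S_i)$ if $\operatorname{cf}\beta=\omega_i$.

The successor step follows from the first and third hypotheses of the rule. At a limit of cofinality $\omega_i$, each smaller infinite cofinality occurs stationarily often. Since $s_je\subseteq s_j$, Lemma 3.1(b) applies with $S=S_i$. Taking $\alpha=0$ and $\beta=\omega_n$ gives the conclusion.

*Dense rule.* Colour $\mathbb R$ so that each colour outside $K_0$ is countable and dense, and each colour in $K_0$ meets every uncountable closed set. This is Bernstein's construction.

If $a(k)\in R_k$, choose a nonempty word $w_k$ indexed in $\mathcal C$ with $\tau(w_k)\subseteq a(k)$, using a single letter when $\mathcal C=\mathsf E$ and $k\in K_0$. Otherwise let $w_k$ be empty. The word $\prod_{x\in\mathbb R}w_{\chi(x)}$ is indexed in $\mathcal C$. For $\mathsf E$, this holds because only countably many factors have more than one letter.

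Let $x^-$ and $x^+$ be the cuts before and after the factor at $x$. Nonempty factors are dense, so the intervals $[x^-,x^+]$ partition the non-extreme cuts. It suffices to prove that $\tau[x_0^+,y_0^-]\subseteq f(\chi(x_0),\chi(y_0))$ whenever $x_0<y_0$.

Fix a path $\rho$ on this factor. Call a pair $x<y$ in $[x_0,y_0]$ *good* if $\rho[x^+,y^-]\in f(\chi(x),\chi(y))$. Declare two points equivalent if all pairs in the closed interval between them are good. By (D1), this is an equivalence relation with convex classes. The classes are closed: approach an endpoint of a class by an $\omega$-sequence of one colour, and apply Lemma 3.1(b), (D2) and (D1).

Suppose there is more than one class. Then the classes form a tiling. Choose an open interval $\mathcal U$ of blocks that minimizes the set $H$ of its kinds and the set $P$ of states on its blocks. Every kind of $H$ and every state of $P$ then occurs between any two blocks of $\mathcal U$.

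There are uncountably many blocks in $\mathcal U$, and only countably many are nondegenerate. Its singleton blocks therefore form an uncountable Borel set, which contains a perfect set. Hence $K_0\subseteq H$. If $H$ contains no pair, then $H=K$. So $H$ is admissible.

On a block of $\mathcal U$ of kind $h$, the triple of $\rho$ is a $P$-piece in $t(h)$. The contents of these pieces cover $P$. By (D3), the pair $(\max B,\min B')$ is good for all $B<B'$ in $\mathcal U$. By (D1), all points in blocks of $\mathcal U$ are then equivalent, a contradiction.

*Proof that $R_{\mathcal C}\subseteq R$.* We use Shelah's additive Ramsey theorems [16, Theorems 1.1 and 1.3]. They concern colourings of increasing pairs by a finite semigroup, satisfying $c(x,y)c(y,z)=c(x,z)$. On a limit ordinal, such a colouring has an unbounded homogeneous set. On a dense order, it has a homogeneous set dense in some interval.

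Let $w$ be nonempty and indexed in $\mathcal C$. Declare two cuts equivalent if every nonempty factor between them has type in $R$. This is an equivalence relation with convex classes, and consecutive cuts are equivalent. We show that there is only one class.

*The classes are closed.* Suppose the supremum $c$ of a class is not in the class. Choose in the class a cofinal increasing sequence $(d_\xi)_{\xi<\kappa}$, with $\kappa$ regular, such that $\tau[d_\xi,d_\eta]$ has a constant value $e$. Let $(c_\alpha)_{\alpha\le\kappa}$ enumerate the closure of $\{d_{\xi+2}:\xi<\kappa\}$.

List the types $\tau[c_\alpha,c_{\alpha+1}]$, for limit $\alpha<\kappa$, as $s_1,\dots,s_n$ in order of first occurrence. If $w$ is short, then $\kappa=\omega$ and $n=0$. We have $e,s_i\in R$ and $ee=e$. Each of these limit factors ends with a factor of type $e$, so $s_ie=s_i$. If $s_i$ first occurs at $\alpha$, Lemma 3.1(a) gives
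$$e\,\Lambda(e,S_{i-1})\,s_i\subseteq\tau[c_0,c_1]\,\tau[c_1,c_\alpha]\,\tau[c_\alpha,c_{\alpha+1}]=e.$$
Likewise $e\Lambda(e,S_n)\subseteq\tau[c_0,c]$, so the ordinal rule gives $\tau[c_0,c]\in R$. We can take $c_0$ arbitrarily close to $c$, so $c$ belongs to the class, a contradiction. Infima are symmetric.

*There is one class.* Otherwise the classes $x=[x^-,x^+]$ form an infinite complete dense order. This is impossible if $w$ is scattered. So assume that $\mathcal C$ is $\mathsf E$ or $\mathsf{Sh}$; then the order of classes is short.

Choose an open interval $L$ of classes with a dense subset $D$ on which $\tau[d^-,d'^-]$ is constant. For $x\in L$, the type $\tau[x^+,d^-]$ is the same for all $d\in D$ above $x$: to compare two choices, factor through a point of $D$ between $x$ and both of them. Similarly, $\tau[d^-,x^-]$ is the same for all $d\in D$ below $x$.

Colour $x$ by these two types, by $\tau[x^-,x^+]$, and by a bit recording whether its factor has at least two letters. Shrink $L$ until every colour occurring in it is dense, and let $K$ be the set of these colours. For $\mathcal C=\mathsf E$, let $K_0$ consist of the colours of factors with at most one letter. Only countably many classes have other colours, because disjoint nondegenerate real intervals are countable in number. For $\mathcal C=\mathsf{Sh}$, let $K_0=K$.

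The equations
$$a(\chi(x))=\tau[x^-,x^+],\qquad f(\chi(x),\chi(y))=\tau[x^+,y^-]\quad(x<y)$$
define maps $a$ and $f$. Conditions (D0) and (D1) are immediate. For (D2), approach a point of colour $m$ by an $\omega$-sequence of colour $k$ and apply Lemma 3.1(a).

For (D3), take the tiling given by Lemma 3.2. Choose blocks $B<B'$ with right colour $k$ and left colour $m$ respectively. A dense order can be split into any finite number of dense subsets. We can therefore assign to each block of kind $h$ between $B$ and $B'$ a $P$-piece of $t(h)$, using every such piece densely. Realize these pieces by paths, and put $q$ and $p$ at the two ends. Every limit set approaching a block from outside is exactly $P$. The result is a path with triple $(q,P,p)$, as required.

The dense rule puts all values of $f$ in $R$. So all cuts in the classes of $L$ are equivalent, a contradiction. ∎

**Remark 3.4.** Cardinals above $\omega_1$ are needed in the ordinal rule. Consider the property: "the length is a limit ordinal, every $b$ is at a position of uncountable cofinality, and every club of positions contains a $b$." Its negation is existential monadic, so an automaton recognizes the negation.

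The property holds on $\omega_2$ with $b$ at the positions of cofinality $\omega_1$. It fails on every word of size at most $\aleph_1$, since a limit ordinal of cofinality at most $\omega_1$ has a club of positions of cofinality at most $\omega$. Thus words built by concatenation and $\pm\omega$- and $\pm\omega_1$-powers do not determine a rational language of scattered words, contrary to the statement in [4].

## 4. Sentences attached to graphs

All graphs are undirected and loopless. Let $G$ be a nonempty finite graph without isolated vertices.

A tiling of a closed interval is *thick* if it has no singleton block. A point has *countable character* if it is both the supremum of a strictly increasing $\omega$-sequence and the infimum of a strictly decreasing one.

Let $\Phi(G)$ assert that there are a complete dense order $L$ with distinct endpoints, and sets $X_j\subseteq L$ for the vertices $j$ of $G$, such that:

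1. no point has countable character;
2. $X_j\cap X_k=\emptyset$ whenever $j$ and $k$ are adjacent;
3. for every $j$, every thick tiling has a block with both endpoints in $X_j$.

These conditions, including completeness, are universal monadic. Indeed, in a complete order, an increasing $\omega$-sequence converging to $x$ is a set below $x$ whose only accumulation point is $x$. A thick tiling is coded by its sets of left and right endpoints, and correctness of the code is first-order.

By Proposition 2.1, we can therefore compute an automaton $\mathcal A_G$ such that
$$\mathcal A_G\text{ is universal over all linear orders}\iff\neg\Phi(G).\tag{1}$$

We next give one sufficient and one necessary condition for $\Phi(G)$.

Let $\mathbb B=2^{<\omega_1}$. An *embedding* is a map $\pi:\mathbb B\to\mathbb B$, continuous at limits, such that $\pi(t0)$ and $\pi(t1)$ are incomparable extensions of $\pi(t)$.

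Let $\Gamma$ be a graph. A map $F$ from $\mathbb B$ to the independent sets of $\Gamma$ is *rich* if, for every vertex $v$ and every embedding $\pi$, some $b\in2^{\omega_1}$ satisfies $v\in F(\pi(b|\alpha))$ for all limit $\alpha<\omega_1$.

**Lemma 4.1.** If there are a rich map $F$ and a homomorphism $h:G\to\Gamma$, then $\Phi(G)$ holds.

*Proof.* Let $L$ be $2^{\omega_1}$, ordered lexicographically, with adjacent points identified. It is complete and dense. Each point has a lower representative with uncountably many 1s or an upper representative with uncountably many 0s. It therefore has uncountable cofinality on at least one side.

For $s\in\mathbb B$, the *cell* $N_s$ is the closed interval of extensions of $s$. Call $s$ *mixed* if it has limit length and both digits occur cofinally. Distinct mixed sequences give cells with no common endpoint. For mixed $s$, put both endpoints of $N_s$ in $X_j$ when $h(j)\in F(s)$. This gives condition 2.

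Suppose a thick tiling has no block with both endpoints in $X_j$. Call a cell *live* if it lies in the tiled interval and meets at least two blocks.

If $x<y$ lie in different blocks, then $[x,y]$ contains a live cell. To see this, consider the cells branching inward from $x$ and from $y$ beyond their common stem. They lie in $[x,y]$ and cover $(x,y)$. They form a reverse well-ordered family followed by a well-ordered family. If none were live, each of the densely ordered blocks in $(x,y)$ would contain one of them, which is impossible.

Consequently every live cell contains two disjoint live cells that avoid the blocks of its endpoints. Define an embedding $\pi$ by choosing such cells as $N_{\pi(t0)}$ and $N_{\pi(t1)}$ whenever $N_{\pi(t)}$ is live. Start with a live cell, and continue arbitrarily above cells that are not live. Take the branch $b$ given by richness for $h(j)$.

We show by induction that every $N_{\pi(b|\alpha)}$ is live. Let $\alpha$ be a limit. The earlier left endpoints lie in strictly increasing blocks, so their supremum is the first point of its block. The same holds on the right. Hence $\pi(b|\alpha)$ is mixed and its cell is a union of blocks. Both endpoints of that cell are in $X_j$, so it is not a single block. It is therefore live.

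By the same argument, the intersection of all these cells is a union of blocks. But it is a single point, contradicting thickness. ∎

**Lemma 4.2.** Assume CH and $\Phi(G)$. There are:

- a set $\mathbb I$ of size $\aleph_1$ with a strict partial order $\ll$ having no minimal element;
- a map $\bigwedge$ from descending $\omega$-sequences to $\mathbb I$, taking equal values on mutually coinitial sequences;
- sets $A_j\subseteq\mathbb I$, disjoint for adjacent vertices.

Moreover, for every $j$, every $I\in\mathbb I$ and every $g:\mathbb I\to\mathbb I$, there is a *$j$-thread for $g$ below $I$*. This means a descending sequence $(I_\alpha)_{\alpha<\omega_1}$ in $A_j$, with $I_0\ll I$, such that
$$I_\alpha=\bigwedge_n I_{\alpha_n}\ \text{ whenever }\alpha_n\nearrow\alpha,\qquad I_{\alpha+1}\ll g(I_\alpha)\ \text{ whenever }g(I_\alpha)\ll I_\alpha.$$

*Proof.* Let $L,(X_j)$ witness $\Phi(G)$. For nondegenerate closed intervals, let $I\ll J$ mean that $I$ lies strictly between the endpoints of $J$. Let $\bigwedge$ be intersection. By condition 1, the intersection of a descending $\omega$-sequence is nondegenerate.

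Let $X_j^-$ consist of the points of $X_j$ that are suprema of strictly increasing $\omega$-sequences, and define $X_j^+$ symmetrically. Both sets are dense. To prove this, choose inside any interval a scheme $(I_s)_{s\in2^{<\omega}}$ with $I_{s0}<I_{s1}$ disjoint and both $\ll I_s$. Take the intersections along the branches. For each $s$, merge the intersections for $s01^\omega$ and $s10^\omega$ with the interval between them. This gives a thick tiling whose endpoints are all limits of $\omega$-sequences from outside. Condition 3 now supplies points of $X_j^-$ and $X_j^+$.

Fix a neighbour $j'$ of each $j$. A *$j$-gap* is a nonempty interval $(y,x)$ with $y\in X_{j'}^+$ and $x\in X_{j'}^-$. In each $j$-gap fix a coinitial and cofinal $\mathbb Z$-sequence of disjoint nondegenerate closed intervals, with left endpoints in $X_{j'}^-$ and right endpoints in $X_{j'}^+$. Call these its *separators*. The intervals between consecutive separators are again $j$-gaps.

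By CH there is a set $Y\subseteq L$ of size at most $\aleph_1$ that contains the endpoints of $L$ and has these closure properties:

- it is closed under countable suprema and infima;
- for every $j$, it contains the ends of a $j$-gap strictly between any two of its points;
- if it contains the ends of a $j$-gap, it contains the ends of its separators.

Let $\mathbb I$ consist of the nondegenerate closed intervals with ends in $Y$. Let $A_j$ consist of those with both ends in $X_j$.

Fix $j$ and $g$. We *treat* an interval $J=[u,v]\in\mathbb I$ as follows. Put $J'=g(J)$ if $g(J)\ll J$, and $J'=J$ otherwise. Choose a $j$-gap $(y,x)$ with ends in $Y$ and $[y,x]\ll J'$. Make $[u,y]$ and $[x,v]$ blocks. Make the separators of the gap blocks, do the same in the resulting gaps, and continue for $\omega$ rounds.

What remains is a disjoint family of intervals in $\mathbb I$, each $\ll J'$. Those outside $A_j$ become blocks, and those in $A_j$ are treated at the next stage. At a countable limit stage, the intersection of each chain of treated intervals likewise becomes a block if it is outside $A_j$, and is treated otherwise.

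Start by treating $I$. No block produced has both ends in $X_j$. By condition 3, some point is never put in a block. The treated intervals containing that point, with $I$ omitted, form the required thread. Its existence also shows that $|\mathbb I|=\aleph_1$. ∎

## 5. Forcing a prescribed family of graphs

**Theorem 5.1.** Assume GCH and let $\Gamma$ be a nonempty countable graph. There is a cardinal-preserving extension with no new $\omega$-sequences in which, for every nonempty finite $G$ without isolated vertices,
$$\Phi(G)\iff\text{there is a homomorphism }G\to\Gamma.$$

We force a rich map, and then show that the forcing creates no other instances of $\Phi$. Closing descending sequences by extending the first coordinate is a standard device. The comparison of two conditions is in the spirit of Silver's branch argument and of Schlicht's work on perfect sets [15].

### 5.1 The iteration

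Use a countable-support iteration $(\mathbb P_\beta)_{\beta\le\omega_2}$ with three sorts of coordinates, each ordered by extension.

- Coordinate $0$ adds $F$ by countable partial functions from $\mathbb B$ to the independent sets of $\Gamma$.
- Each odd coordinate is a *Cohen coordinate*. It adds a function $\omega_1\to\omega_1$ by countable partial functions.
- Every other $\beta$ is a *branch coordinate*. It carries a *label* $v_\beta\in\Gamma$ and a $\mathbb P_\beta$-name $\pi_\beta$ for an embedding. Its conditions are the $t\in\mathbb B$ such that $v_\beta\in F(\pi_\beta(t|\alpha))$ for all limit $\alpha\le|t|$.

A condition is *explicit* if all its entries are canonical names of ground-model objects.

For $\delta\ge1$, a *$\delta$-pair* consists of two conditions, its *sides*, with the same restriction to $\delta$. When we extend one side, we copy its new restriction to the other. Each coordinate below $\delta$ gives one *slot*, common to both sides. Each other coordinate gives two slots, one per side. A single condition is the special case in which $\delta$ is the length of the iteration.

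Suppose $\mathbb P_\beta$ adds no $\omega$-sequences. To *split* a branch slot at $\beta$, first extend below $\beta$ to decide its value $t$ and the images $\pi_\beta(t0),\pi_\beta(t1)$. Then replace its value by $t0$ or $t1$. Both choices are allowed.

Consider a descending $\omega$-sequence of $\delta$-pairs. A slot is *used* if it is nontrivial at some stage. For a used branch slot $\sigma$, let $x_\sigma$ be the union of the decided images of its values. We impose three requirements.

- **(C1)** Each used Cohen slot is decided infinitely often, and each used branch slot is split infinitely often.
- **(C2)** No $x_\sigma$ belongs to the domain of coordinate $0$ at any stage.
- **(C3)** $x_\sigma\ne x_{\sigma'}$ whenever $\sigma$ and $\sigma'$ have adjacent labels.

**Lemma 5.2.** A sequence satisfying (C1)–(C3) has an explicit $\delta$-pair as a lower bound. Its Cohen slots are the unions of their earlier values.

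*Proof.* Take the union of the decided values in each slot. For each $x$ of the form $x_\sigma$, also extend coordinate $0$ by assigning to $x$ the set of labels of all slots $\sigma$ with $x_\sigma=x$. This is allowed by (C2) and (C3).

We check by induction on the coordinates that both sides are conditions below the whole sequence. The value $t$ of a used branch slot $\sigma$ at $\beta$ has limit length. Its proper initial segments are already forced to be valid. By continuity, $\pi_\beta(t)$ is forced to equal $x_\sigma$, and we arranged that $v_\beta\in F(x_\sigma)$. ∎

The requirements can be met by scheduling countably many tasks. For (C2), given a slot and an element $x$ of the domain, split the slot and choose an image that is not an initial segment of $x$. For (C3), prepare the two splittings, starting with the larger coordinate, and use this elementary fact:

(†) Given two incomparable sequences, and two other incomparable sequences, some member of the first pair is incomparable with some member of the second.

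Indeed, a longest of the four is comparable with at most one member of the other pair.

Arbitrary extensions may be interleaved with these tasks. Induction on $\beta$ therefore shows that $\mathbb P_\beta$ adds no $\omega$-sequences and that explicit conditions are dense.

By CH, $\mathbb P_\beta$ has a dense subset of size $\aleph_1$ for $\beta<\omega_2$. Explicit conditions that agree on the intersection of their supports are compatible. So the $\Delta$-system lemma gives the $\aleph_2$-chain condition for $\mathbb P_{\omega_2}$. Cardinals and CH are preserved, and every subset of a ground-model set of size $\aleph_1$ appears at an intermediate stage.

Using GCH, choose the labels and names so that every pair $(v,\pi)$ of the final model is handled. The generic sequence $b_\beta$ at a branch coordinate is new, because every condition splits. It therefore has length $\omega_1$. So $F$ is rich, and Lemma 4.1 gives one direction of Theorem 5.1.

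Let $\dot x_\beta$ name $\bigcup_\alpha\pi_\beta(b_\beta|\alpha)\in2^{\omega_1}$. We shall use the following observation.

(‡) In a sequence satisfying (C1), if a side forces $s\subset\dot x_\beta$, then $s\subseteq x_\sigma$ for its slot $\sigma$ at $\beta$, whenever that slot is used.

At the next splitting, both images are comparable with $s$ and incomparable with each other. Hence both extend $s$.

### 5.2 Steering threads

Suppose now that $\Phi(G)$ holds in the extension. Take the structure from Lemma 4.2, with $\mathbb I=\omega_1$. It has a $\mathbb P_\gamma$-name for some Cohen coordinate $\gamma$. Let $g$ be the function added at $\gamma$. From now on, work below a condition $p^*$ forcing the conclusions of Lemma 4.2.

The *base* of a condition $p$ is $p|\gamma$. Facts about $\ll$, $\bigwedge$ and the $A_j$ that are forced by $p$ are forced by its base. We write $I\ll J$ when the current base forces this.

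We often handle several conditions with a common base. Whenever one is extended, we give its new base to all the others. In particular, we can always extend the base to choose an element $\ll$ a given one.

Fix a name $\dot y$ for a thread for $g$. A condition *enters* $J$ if it forces some term of $\dot y$ to be $\ll J$. It is *free at* $I$ if it is explicit, forces $I$ to be a term of $\dot y$, and has $I$ outside the domain of coordinate $\gamma$. Freeness survives explicit extensions of the base.

If $p$ is free at $I$ and $J\ll I$, we can *steer $p$ into $J$* by adding $g(I)=J$. The resulting condition enters $J$.

**Lemma 5.3.** Let $\gamma<\delta\le\omega_2$. Every $\delta$-pair extends to a $\delta$-pair with both sides free. If a side enters $J$, we can make it free at some $I\ll J$. In particular, this holds for single conditions.

*Proof.* Build a sequence satisfying (C1)–(C3), and do the following infinitely often. Decide the current domain $D$ of the common coordinate $\gamma$. Then, on each side, decide an index beyond which no term belongs to $D$, together with the term at that index. This is possible because $D$ is countable. Choose the index larger than the previous ones, and large enough that the term is $\ll J$ when required.

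Take the lower bound of Lemma 5.2. Each side forces the $\bigwedge$ of its decided terms to be a term outside all the sets $D$. Their union is the domain of coordinate $\gamma$. Finally, extend only the base to decide these two terms. ∎

Let $\beta>\gamma$ be a branch coordinate. A *$\beta$-fork below $q$* consists of two extensions of $q$ with the same base such that:

- they are free at elements $I,I'$, and some $J$ satisfies $J\ll I$ and $J\ll I'$;
- they force incomparable sequences to be initial segments of $\dot x_\beta$.

Call $\beta$ *tied below $q$* if there is no such fork. This property passes to extensions of $q$. Informally, it says that the thread determines $\dot x_\beta$.

**Lemma 5.4.** At most one coordinate is tied below any $q$.

*Proof.* Suppose $\beta<\beta'$ are both tied. The two ways of splitting $\beta'$ give a $\beta'$-pair below $q$ whose sides force incomparable initial segments of $\dot x_{\beta'}$. By Lemma 5.3, extend it to a $\beta'$-pair $(p,p')$ free at $I,I'$. We have $I\ne I'$, since otherwise we would obtain a $\beta'$-fork.

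Split $\beta$ below $p$ in both ways and apply Lemma 5.3 to each result. This gives extensions $p_0,p_1$, free at $I_0,I_1\ll I$, forcing incomparable initial segments $s_0,s_1$ of $\dot x_\beta$. Obtain $p'_b,I'_b,s'_b$ for $b=0,1$ from $p'$ in the same way. Perform these steps successively, sharing the base. By (†), some $s_a$ and $s'_b$ are incomparable.

Return to $(p,p')$ with the enlarged base. Since $I\ne I'$, we may add both $g(I)=I_a$ and $g(I')=I'_b$ to their common part. Since $\beta<\beta'$, we may then extend the common part to decide an initial segment $s$ of $\dot x_\beta$ longer than $s_a$ and $s'_b$.

The sequence $s$ is incomparable with one of these two, say $s_a$; the other case is symmetric. The first side enters $I_a$, so it extends to a condition free at an element $\ll I_a$. This condition and $p_a$ form a $\beta$-fork below $q$, a contradiction. ∎

### 5.3 Extracting a homomorphism

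Let the vertices of $G$ be $1,\dots,N$, and choose $I^0\in\mathbb I$. For $j=1,\dots,N$ in turn, do the following, sharing the base throughout.

Choose a name $\dot y_j$ for a $j$-thread for $g$ below $I^{j-1}$. Start from $p^*$ with the current base. If some extension has a tied coordinate for $\dot y_j$, pass to that extension and call the coordinate $\beta_j$. Otherwise leave $\beta_j$ undefined. Then extend to a condition $q_j$ free at some $I^j\ll I^{j-1}$.

By this choice and Lemma 5.4, below every extension of $q_j$, every branch coordinate above $\gamma$ other than $\beta_j$ has a fork for $\dot y_j$.

**Claim.** For every edge $jk$, both $\beta_j$ and $\beta_k$ are defined, and their labels are adjacent.

*Proof.* Suppose this fails for $jk$. Starting with $(q_j,q_k)$, we build a descending sequence of $\gamma$-pairs satisfying (C1)–(C3). The two sides use $\dot y_j$ and $\dot y_k$ respectively.

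We maintain a *target* $J$ such that each side is free at an element $\gg J$. Initially take $J\ll I^N$. The targets will descend. There are two sorts of move.

*Move A: work on one side.* Steer that side into $J$, and extend it in any desired way. Then make it free at some $I\ll J$, and choose a new target $\ll I$. The other side has changed only in its base, so it remains free.

These moves handle (C1) and (C2). They also handle (C3) for two slots on the same side, where common slots count as belonging to both sides.

*Move B: separate slots on different sides.* Let the slots have coordinates $\beta,\beta'>\gamma$ and adjacent labels. By our assumption, at least one of these coordinates has forks below every extension of its side. Say it is $\beta$, on the first side.

Steer the first side into $J$, and take a $\beta$-fork $p,p'$ below it. Let $s,s'$ be the incomparable segments they force. Let $J'$ be $\ll$ both elements at which they are free.

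We may assume $J'\ll J$. Indeed, steering $p$ into $J'$ gives a condition that enters both $J$ and $J'$. Some extension of it decides a term $\ll$ both. Keep only the base of that extension, and replace $J'$ by this term.

Now steer the second side into $J'$. Decide on it an initial segment $s''$ of $\dot x_{\beta'}$ longer than $s$ and $s'$. Make it free at some $I''\ll J'$. One of $s,s'$ is incomparable with $s''$. Keep the corresponding member of the fork as the first side, and choose a new target $\ll I''$. The invariant is restored, and (‡) gives (C3) for these two slots.

Schedule all the tasks, performing Move A infinitely often on each side. Let $(J_n)$ be the sequence of targets, and take the lower bound of Lemma 5.2.

On each side, the elements at which it became free after its Moves A form a descending sequence of terms of its thread. This sequence is mutually coinitial with $(J_n)$. By continuity of the threads, the first side forces $\bigwedge_nJ_n\in A_j$, and the second forces $\bigwedge_nJ_n\in A_k$. Their common base therefore forces both statements, contradicting $A_j\cap A_k=\emptyset$. ∎

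Since $G$ has no isolated vertices, $j\mapsto v_{\beta_j}$ is a homomorphism $G\to\Gamma$. This proves Theorem 5.1. ∎

### 5.4 Proof of Theorem B

Erdős [9] proved that there are finite graphs with arbitrarily large girth and chromatic number. By search, we can therefore compute connected graphs $G_0,G_1,\dots$, each of chromatic number at least 3, whose chromatic numbers and odd girths both increase strictly.

A homomorphism $G_m\to G_n$ implies $m\le n$ by the chromatic numbers, and $m\ge n$ by the odd girths. So one exists only when $m=n$.

Put $\mathcal A_n=\mathcal A_{G_n}$. Given $Z$, let $\Gamma$ be the disjoint union of one isolated vertex and the graphs $G_n$ for $n\in Z$. Since $G_n$ is connected, it maps to $\Gamma$ exactly when $n\in Z$. In the extension given by Theorem 5.1, equivalence (1) shows that $\mathcal A_n$ is universal exactly when $n\notin Z$. ∎

Taking $Z$ noncomputable gives a model of ZFC in which universality, equivalence and inclusion over all linear orders are undecidable.
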